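\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\calI}{\mathcal I}
\newcommand{\calL}{\mathcal L}
\newcommand{\calF}{\mathcal F}
\newcommand{\bt}{\bm t}
\newcommand{\ba}{\bm a}
\renewcommand{\d}{\,\textup d}

\begin{document}

\title[]{The higher-order F\'ary--R\'edei conjecture fails exponentially and holds asymptotically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fry\v s and Kotrbat\'y conjectured that, for a suitable choice of the origin, the higher-order unbalanced join of a convex body has at most the volume of the join of a centered simplex of the same volume. First, we disprove this conjecture. In every large dimension $n$ there is a product of simplices that violates the bound of order $n$ by a factor exponential in $n$, wherever the origin is placed. Second, we show that in any fixed dimension the conjecture is asymptotically true as the order tends to infinity. The limit is a reverse isoperimetric inequality of Brascamp--Lieb type whose only extremizers are simplices.
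\end{abstract}

\maketitle

\section{Introduction}

The F\'ary--R\'edei conjecture predicts that simplices are the hardest convex bodies to enclose in a centrally symmetric one. Write $|\cdot|$ for volume and $K\vee L$ for the convex hull of $K\cup L$. The conjecture, which goes back to \cite{FR}, says that every convex body $K\subset\RR^n$ contains a point $x$ with
$$
|(K-x)\vee(x-K)|\leq{n\choose\lfloor n/2\rfloor}|K|.
$$
Rogers and Shephard \cite{RS} proved this with the constant $2^n$. Artstein-Avidan, Einhorn, Florentin, and Ostrover \cite{AEFO} proposed a version in which the two copies of $K$ carry different weights, and showed that it implies the Godbersen inequality for the mixed volumes of $K$ and $-K$.

Fry\v s and Kotrbat\'y \cite{FK} recently carried this program over to higher orders. For $p\in\NN$, let $\Delta_p:\RR^n\to(\RR^n)^p$ be the diagonal map and $\iota_1,\dots,\iota_p$ the coordinate embeddings. Given weights $\bt=(t_0,\dots,t_p)$, the higher-order unbalanced join of $K$ is
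$$
R_{p,\bt,K}:=-t_0\Delta_pK\vee t_1\iota_1K\vee\dots\vee t_p\iota_pK.
$$
Throughout, $S_n$ is an $n$-simplex with centroid at the origin.

\begin{con}[{\cite[Conjecture 9.3]{FK}}]\label{con}
Let $p\in\NN$ and let $t_0,\dots,t_p\geq0$ sum to one. Every full-dimensional convex body $K\subset\RR^n$ contains a point $x$ such that
\begin{equation}\label{eq:con}
\frac{|R_{p,\bt,K-x}|}{|K|^p}\leq\frac{|R_{p,\bt,S_n}|}{|S_n|^p}.
\end{equation}
\end{con}

For $p=1$ this is the conjecture of \cite{AEFO}. In general it implies Schneider's higher-order Godbersen inequality \cite[Proposition 9.6]{FK}. That consequence is now a theorem. Kotrbat\'y and Mouamine \cite{KM} proved the Godbersen inequality by an argument that extends to all orders, and the equality cases were settled in \cite{FKMW,FPS}. These proofs use the monotonicity of mixed volumes and do not decide Conjecture \ref{con}.

\subsection{Our results}

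We show that Conjecture \ref{con} is false, and that it becomes true in the limit of large order. Both sides of \eqref{eq:con} are homogeneous of the same degree in $\bt$, so we drop the normalization of the weights and assume $t_l>0$.

\subsubsection{An exponential counterexample}

Our first main result is

\begin{thm}\label{thm:false}
There is an absolute constant $c>0$ such that, for every sufficiently large $n$, some cartesian product of simplices $K\subset\RR^n$ has the following property. If $p=n$ and $t_0=\dots=t_p$, then
\begin{equation}\label{eq:false}
\frac{|R_{p,\bt,K-x}|}{|K|^p}\geq e^{cn}\,\frac{|R_{p,\bt,S_n}|}{|S_n|^p}\qquad\text{for every }x\in K.
\end{equation}
For every $p>n$, the same body satisfies \eqref{eq:false} with suitable positive weights.
\end{thm}

In particular, Conjecture \ref{con} cannot be repaired by a constant, or by a factor polynomial in $n$ and $p$. The exponential order is the right one: for $p=n$ and equal weights, \cite[Theorem 9.1]{FK} and Proposition \ref{pro:simplex} below bound the quotient of the two sides of \eqref{eq:con} by $(n+1)^n/n!\leq e^n$. Theorem \ref{thm:false} also contrasts with \cite[Theorem 1.4(f)]{FK}, by which the higher-order Godbersen inequalities pass to cartesian products.

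We estimate the volume by counting trees, in the way Klee and Witzgall \cite{KW} counted vertices of transportation polytopes. Splitting off a $d$-dimensional simplex as a factor costs about $\sqrt d$ in this count. However, the factor has one facet more than its dimension, and there are many disjoint ways of leaving a facet out of the tree. For large $d$ the gain outweighs the cost. A product of simplices was recently used to refute another conjectured simplex maximum, that of Brannen for projection bodies \cite{OAI}; our argument does not use that work.

\subsubsection{The limit of large order}

Let $K$ be a convex body with centroid at the origin and gauge $\|\cdot\|_K$. Set
$$
I_K:=\frac1{n!|K|}\int_{\RR^n}\nabla\|z\|_K\otimes\nabla\|z\|_K\;e^{-\|z\|_K}\d z,
\qquad
\lambda(K):=\frac{n!|K|\sqrt{\det I_K}}{(n+1)^{(n+1)/2}}.
$$
Up to a constant, $I_K$ is the matrix of the ellipsoid of Lutwak, Yang, and Zhang \cite{LYZ}. Our second main result determines the limit of the quotient in \eqref{eq:con}.

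\begin{thm}\label{thm:limit}
For each $n\geq2$ and $\varepsilon>0$ there is $\delta>0$ with the following property. If $p\in\NN$ and $\max_lt_l^{-2}\leq\delta\sum_lt_l^{-2}$, then every convex body $K\subset\RR^n$ with centroid at the origin satisfies
$$
\left|\frac{|R_{p,\bt,K}|/|K|^p}{|R_{p,\bt,S_n}|/|S_n|^p}-\lambda(K)\right|\leq\varepsilon.
$$
Moreover, $\lambda(K)\leq1$, with equality if and only if $K$ is a simplex.
\end{thm}

The bound on $\lambda$ belongs to the family of Ball's reverse isoperimetric inequality \cite{Ball} and is not new; see \cite{LYZ} and, for the centroid, Schuster and Weberndorfer \cite{SW}. We include a short proof for completeness. What is new is its link with Conjecture \ref{con}, which gives at once

\begin{cor}
Fix $n\geq2$ and take equal weights. As $p\to\infty$, inequality \eqref{eq:con} holds up to a factor $1+o(1)$, uniformly in $K$, with $x$ the centroid. If $K$ is not a simplex, it holds strictly for all $p\geq p_0(K)$.
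\end{cor}

We stress what is not achieved here. The case $p=1$, and with it the original F\'ary--R\'edei conjecture, remains open. Nor do we decide the two-body version \cite[Conjecture 1.11]{FK}.

\section{Preliminaries}

\subsection{The normalized volume of the join}

For a full-dimensional convex body $K$ containing the origin, put
$$
\rho_{\bt}(K):=\frac{(np)!\,|R_{p,\bt,K}|}{(n!|K|)^p\,(t_0\cdots t_p)^n}.
$$
This quantity is invariant under invertible linear maps, and \eqref{eq:con} reads $\rho_{\bt}(K-x)\leq\rho_{\bt}(S_n)$.

Assume that the origin is interior to $K$. The join is the image of $\{z:\sum_{l=0}^pt_l^{-1}\|z_l\|_K\leq1\}$ under $(z_0,\dots,z_p)\mapsto(z_1-z_0,\dots,z_p-z_0)$, which is the quotient map by the diagonal. Since $\int e^{-\|y\|_L}\d y=m!|L|$ for a body $L\subset\RR^m$, we get
\begin{equation}\label{eq:integral}
(np)!\,|R_{p,\bt,K}|=\int_{(\RR^n)^{p+1}/\Delta_{p+1}\RR^n}\exp\Big(-\min_{v\in\RR^n}\sum_{l=0}^pt_l^{-1}\|z_l+v\|_K\Big)\d\bar z.
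\end{equation}
Here $\d z=\d\bar z\d v$, where $v$ parametrizes the diagonal.

\subsection{Rooted trees}

A tree with root $o$ is described by its parent map $\pi$. Given positive numbers $\gamma_i$ at the vertices, its weight is $\prod_{j\neq o}\gamma_{\pi(j)}$. By Cayley's formula, the trees on a set $B$ with root $o$ have total weight $\gamma_o(\sum_{i\in B}\gamma_i)^{|B|-2}$. We need the following variant.

\begin{lemma}\label{lem:trees}
Let $B,T$ be disjoint finite sets, $o\in B$, $\Gamma_B:=\sum_{i\in B}\gamma_i$, and $\Gamma:=\sum_{i\in B\cup T}\gamma_i$. The trees on $B\cup T$ with root $o$ and $\pi(T)\subset B$ have total weight
$$
\gamma_o\,\Gamma_B^{|T|-1}\,\Gamma^{|B|-1}.
$$
If such a tree is drawn with probability proportional to its weight, a given $j\in T$ is childless with probability $(1-\gamma_j/\Gamma)^{|B|-1}$.
\end{lemma}

\begin{proof}
Fix $\pi|_T$ and merge every $j\in T$ with its parent. This leaves a tree on $B$, with vertex weights $g_i=\gamma_i+\sum_{j\in T,\,\pi(j)=i}\gamma_j$. Such trees have total weight $g_o\Gamma^{|B|-2}$. Summing $g_o\prod_{j\in T}\gamma_{\pi(j)}$ over all maps $\pi|_T$ gives $\gamma_o\Gamma_B^{|T|-1}\Gamma$. For the second claim, set $\gamma_j=0$ in the first.
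\end{proof}

\subsection{Entropy}\label{ss:entropy}

Let $h$ denote differential entropy. A non-negative random variable with mean one has entropy at most $1$, with equality only for the exponential law. We also use the entropic form of the geometric Brascamp--Lieb inequality \cite{CC}. If $Z$ is a log-concave random vector in $\RR^m$, and $\omega$ is a measure on the unit sphere with $\int u\otimes u\d\omega(u)=\mathrm{id}$, then
\begin{equation}\label{eq:BL}
h(Z)\leq\int h(\langle u,Z\rangle)\d\omega(u).
\end{equation}
This is stated in \cite{CC} for finitely supported $\omega$. The general case follows from Carath\'eodory's theorem applied to the bounded map $u\mapsto(u\otimes u,h(\langle u,Z\rangle))$.

\section{Joins of products of simplices}\label{s:cells}

In this section and the next, $p=n$ and $\bt=(1,\dots,1)$, and we write $\rho=\rho_{\bt}$. We will cut explicit cells out of the domain of integration in \eqref{eq:integral}.

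Let $\calI$ be the disjoint union of sets $G_0,\dots,G_r$ with $|G_f|=d_f+1$ and $d_0+\dots+d_r=n$. Consider
$$
K:=\Big\{\xi\in\RR^{\calI}:\ \xi\geq0,\ \sum_{i\in G_f}\xi_i=1\text{ for all }f\Big\},
$$
a product of simplices of dimensions $d_0,\dots,d_r$. Fix $x\in K$ with all $x_i>0$. Then $K-x$ is a body in the space $V$ of vectors whose sum over every $G_f$ vanishes, and
$$
\|z\|_{K-x}=\min\{s:z+sx\geq0\}.
$$
We give $V$ the Lebesgue measure of the coordinates that remain when one index is deleted from each $G_f$. It does not depend on the indices deleted. On $W:=V\oplus\RR x$ we put $\ell(z+sx):=s$ and use the measure $\d z\d s$.

We view the elements of $W^{n+1}$ as matrices $X=(X_{li})$ with \emph{rows} $l=0,\dots,n$ and \emph{columns} $i\in\calI$. Set $\ell(X):=\sum_l\ell(X_l)$ and
$$
\calL:=\big\{(u_lx_i+v_i)_{l,i}:u\in\RR^{n+1},\ v\in V\big\},
$$
with the measure $\d u\d v$. Then \eqref{eq:integral} becomes
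\begin{equation}\label{eq:matrix}
(n^2)!\,|R_{n,\bt,K-x}|=\int_{W^{n+1}/\calL}\exp\big(-\min\{\ell(X):X\in\bar X,\ X\geq0\}\big)\d\bar X.
\end{equation}
For $A\subset\calI$ containing none of the sets $G_f$, put
$$
\kappa(A):=\frac{(n-|A|)!}{\prod_f(d_f-|A\cap G_f|)!},\qquad \kappa:=\kappa(\emptyset)=n!|K|.
$$

A set $F$ of matrix positions is a bipartite graph on the rows and the columns. Let $F_l$ be the set of neighbors of row $l$. We call $F$ a \emph{pattern} if no $F_l$ contains a whole $G_f$, and there are \emph{free columns} $i_f\in G_f$, $f=1,\dots,r$, such that
\begin{itemize}
\item a row adjacent to a free column has no other neighbor;
\item the remaining rows and the set $\calI'$ of the remaining $n+1$ columns span a tree.
\end{itemize}
A pattern has $2n+1=\dim\calL$ elements. Its \emph{cell} is $C_F:=\{X\in W^{n+1}:X\geq0,\ X|_F=0\}$.

\begin{lemma}\label{lem:cell}
Let $F$ be a pattern. No non-zero element of $\calL$ vanishes on $F$, so $C_F$ embeds into $W^{n+1}/\calL$. The integral of $e^{-\ell}$ over $C_F$ with respect to the quotient measure is
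$$
w(F):=\prod_{(l,i)\in F}x_i\;\prod_{i\in\calI'}x_i^{-1}\;\prod_{l=0}^n\kappa(F_l).
$$
\end{lemma}

\begin{proof}
We first compute the determinant of the restriction map $E:\calL\to\RR^F$. If row $l$ is adjacent to $i_f$, then $u_l$ occurs in a single entry and contributes the factor $x_{i_f}$. The other variables are the remaining $u_l$ and the $v_i$, $i\in\calI'$, subject only to $\sum_{i\in G_0}v_i=0$. Add this functional to the system, substitute $v_i=x_i\tilde v_i$, and take the factor $x_i$ out of each entry $x_i(u_l+\tilde v_i)$.

What is left is the incidence matrix of a tree, bordered by $\sum_{i\in G_0}x_i\tilde v_i$. The incidence matrix is totally unimodular. Its kernel is spanned by $\tilde v\equiv1$, $u\equiv-1$, where the bordering functional equals $1$. So the bordered matrix has determinant $\pm1$, and
$$
|\det E|=\prod_{(l,i)\in F}x_i\prod_{i\in\calI'}x_i^{-1}.
$$

On the subspace $\{X|_F=0\}$, the quotient measure is therefore $|\det E|\,\delta(X|_F)\d X$, where $\delta$ is the Dirac measure. The integral now factors over the rows, and row $l$ gives
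$$
\int_0^\infty e^{-s}\prod_f\frac{s^{d_f-|F_l\cap G_f|}}{(d_f-|F_l\cap G_f|)!}\d s=\kappa(F_l).\qedhere
$$
\end{proof}

Let $b\in\RR^{\calI}$. We say that a pattern $F$ is \emph{$b$-feasible} if there are $\alpha_0,\dots,\alpha_r\in\RR$ and a matrix $Y$, positive on $F$ and zero elsewhere, such that
$$
\sum_iY_{li}=1\quad\text{for all }l,\qquad\sum_lY_{li}=b_i+\alpha_fx_i\quad\text{for all $f$ and }i\in G_f.
$$
The numbers $\alpha_f$ may depend on $F$. This freedom is the source of the counterexample.

\begin{lemma}\label{lem:disjoint}
If all patterns in a family $\calF$ are $b$-feasible for the same $b$, then
$$
\rho(K-x)\geq\kappa^{-n}\sum_{F\in\calF}w(F).
$$
\end{lemma}

\begin{proof}
By \eqref{eq:matrix} and Lemma \ref{lem:cell}, it suffices to show that the images of distinct cells $C_F,C_{F'}$ meet in a null set. Let $Y,Y'$ be the corresponding matrices, and put $\Phi_Y(X):=\sum_{l,i}Y_{li}X_{li}/x_i$. On $\calL$ this functional equals $\sum_lu_l+\sum_ib_iv_i/x_i$, because $v$ sums to zero on each $G_f$. Hence $\Phi_Y=\Phi_{Y'}$ on $\calL$. If $X\in C_F$, $X'\in C_{F'}$, and $X'-X\in\calL$, then
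$$
0\leq\Phi_Y(X')=\Phi_Y(X'-X)=\Phi_{Y'}(X'-X)=-\Phi_{Y'}(X)\leq0.
$$
Thus $X$ vanishes on $F'$ as well. Since $F'\not\subset F$, it lies in a proper face of $C_F$.
\end{proof}

\begin{prop}\label{pro:simplex}
For $n\geq2$ one has $\rho(S_n)=n!$.
\end{prop}

\begin{proof}
Here $r=0$, $x_i=\frac1{n+1}$, and $\calL$ is spanned by the matrices obtained by adding a constant to a single row or column of the zero matrix. Fix a column $o$. Match the rows with the columns, choose a tree $\pi$ on the columns with root $o$, and for each $j\neq o$ join the row matched with $j$ also to $\pi(j)$. This gives $(n+1)!\,(n+1)^{n-1}$ patterns, each with $w(F)=(n+1)^{-n}$, so $\sum w(F)=n!$. All of them are $b$-feasible if $b_i=1-\tau$ for $i\neq o$ and $b_o=1+n\tau$, with $\tau>0$ small. Hence $\rho(S_n)\geq n!$.

Conversely, by Egerv\'ary's theorem \cite[\S17.1]{Schrijver}, every class modulo $\calL$ contains a matrix $X\geq0$ that vanishes on a perfect matching. Any such $X$ attains the minimum in \eqref{eq:matrix}. Indeed, if $X+(u_lx_i+v_i)\geq0$, then summing over the matching gives $\sum_lu_l\geq0$.

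Start with $A=\{o\}$. Subtract a constant from the columns in $A$ and add it to the rows matched with them, until a zero appears in a column of $A$ and a row matched with some $j\notin A$. Add $j$ to $A$ and repeat. The matrix stays non-negative and keeps its zeros on the matching and on the edges already found. It ends in one of the cells above. So these cells cover the quotient, and $\rho(S_n)\leq n!$.
\end{proof}

\section{Failure of the conjecture}

Set $L:=e^3$ and $\eta:=e^{-4L}$. Let $d$ be a large absolute constant, to be fixed at the end, and put
$$
k:=\lfloor d^{2/3}\rfloor,\qquad s:=\lceil\log d\rceil,\qquad r:=\Big\lfloor\frac n{100d^2}\Big\rfloor,\qquad D:=n-rd.
$$
We assume that $k+2s+L\leq d$ and that $n$ is large in terms of $d$. We keep the notation of Section \ref{s:cells}, with
$$
d_0=D,\qquad d_1=\dots=d_r=d.
$$
The point $x$ in the relative interior of $K$ is arbitrary. For $i\in G_f$ write $\gamma_i:=d_fx_i$, so that $\sum_{i\in G_f}\gamma_i=d_f$.

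\subsection{Two types of factors}

To each $f\in\{1,\dots,r\}$ we attach multiplicities $m_i$, $i\in G_f$, an integer $u_f:=\sum_{i\in G_f}m_i-d$, and a number $\Lambda_f$.

We call $f$ \emph{heavy} if $\sum_{i\in G_f}\lfloor\gamma_i/L\rfloor\geq s$. In this case let $i_f\in G_f$ minimize $\gamma_i$, so that $\gamma_{i_f}<1$, and put $m_{i_f}:=0$. For the other columns choose integers $1\leq m_i\leq1+\gamma_i/L$ with sum $d+s$. Thus $u_f=s$. Set
$$
\Lambda_f:=e^{-2s}\prod_{i\in G_f\setminus\{i_f\}}\frac{\gamma_i^{m_i-1}}{(m_i-1)!}.
$$

Otherwise we call $f$ \emph{light} and put $m_i:=1$ for all $i\in G_f$, so that $u_f=1$. Fewer than $s$ columns of $G_f$ have $\gamma_i\geq L$. Among the others, let $j_1,\dots,j_k$ be the $k$ columns with the largest $\gamma_i$, in decreasing order. We call them the \emph{candidates} of $f$. With $\psi(\gamma):=\min\{\gamma,\gamma^\eta\}$, set
$$
\Lambda_f:=e^{-2}\sum_{a=1}^k\gamma_{j_a}\prod_{a'<a}\psi(\gamma_{j_{a'}}).
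$$

\begin{lemma}\label{lem:local}
If $d$ is large enough, then $\Lambda_f\geq k/(4e^2)$ for every $f$ and every $x$.
\end{lemma}

\begin{proof}
If $f$ is heavy, then $\gamma_i^{m_i-1}/(m_i-1)!\geq L^{m_i-1}$ for $i\neq i_f$, and so $\Lambda_f\geq e^s\geq d$.

Let $f$ be light. If $\gamma_{j_k}\geq1-1/k$, each of the $k$ summands is at least $(1-1/k)^k\geq1/4$, and we are done. Otherwise put $\Theta:=\sum_{a=1}^k(\gamma_{j_a}-1)_+$. The columns with $\gamma_i\geq L$ contribute at most $2Ls$ to $\sum_{i\in G_f}\gamma_i=d$. Hence
$$
d\leq2Ls+k+\Theta+(d+1-k)(1-1/k),
$$
which gives $\Theta\geq d^{1/3}/2$ for large $d$. Let $a$ be the last index with $\gamma_{j_a}>1$. Since $\log\gamma\geq(\gamma-1)/L$ on $[1,L]$, the $a$-th summand is at least $\exp(\eta\Theta/L)$. This exceeds $k$ for large $d$.
\end{proof}

\subsection{A family of feasible patterns}

Put $u:=u_1+\dots+u_r\leq rs$. Let $U$ consist of $u$ columns of $G_0$ with the smallest $\gamma_i$, and let $B:=G_0\setminus U$. Set $m_i:=0$ on $U$ and $m_i:=1$ on $B$. Then $\sum_{i\in\calI}m_i=n+1$. Let $o\in B$ maximize $\gamma_i$ on $B$.

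Let $\ba=(a_f)$ assign a number $a_f\in\{1,\dots,k\}$ to every light $f$. The free column of a light $f$ will be its candidate $i_f:=j_{a_f}$; those of the heavy factors were fixed above. Let
$$
T:=(G_1\cup\dots\cup G_r)\setminus\{i_1,\dots,i_r\},
$$
and let $P\subset T$ be the set of candidates that precede the free column of their factor. We build a graph $F$ in four steps.
\begin{enumerate}[(1)]
\item Assign each row to one column so that column $i$ receives $m_i$ rows. Join each row to its column.
\item Choose a tree $\pi$ on $B\cup T$ with root $o$ and $\pi(T)\subset B$. Let $Z$ be the set of childless elements of $P$, and forget the values of $\pi$ on $Z$.
\item For each $j\in(B\cup T)\setminus(Z\cup\{o\})$, join one of the $m_j$ rows assigned to $j$ to the column $\pi(j)$.
\item Join the columns in $Z\cup U$ to distinct rows among those assigned to $B$.
\end{enumerate}
Steps (3) and (4) connect the columns of $\calI'=B\cup T\cup U$ into a tree rooted at $o$, and every row has at most three neighbors. Hence $F$ is a pattern. Let $\calF$ be the family of all patterns obtained in this way, for all $\ba$.

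\begin{lemma}\label{lem:feasible}
There is $b\in\RR^{\calI}$ such that every $F\in\calF$ is $b$-feasible. Moreover, $F$ determines $\ba$ and the choices made in \textnormal{(1)--(4)}.
\end{lemma}

\begin{proof}
Let $\tau>0$ be small in terms of $n$. Put
$$
b_{j_a}:=1-\tau^2ax_{j_a}\ \text{ for candidates},\qquad b_i:=\tau^{3/2}\ \text{ for }i\in U,\qquad b_{i_f}:=0\ \text{ for heavy }f.
$$
Call all other columns except $o$ \emph{ordinary}, and put $b_i:=m_i-\tau$ for them. Define $b_o$ by $\sum_ib_i=n+1$. This vector does not depend on $\ba$.

Given $F\in\calF$, let $\alpha_f:=\tau^2a_f$ for light $f$, $\alpha_f:=0$ for heavy $f$, and $\alpha_0:=-\alpha_1-\dots-\alpha_r$. The \emph{surplus} of $i\in G_f$ is $m_i-b_i-\alpha_fx_i$, and the surpluses sum to zero. The surplus equals
\begin{itemize}
\item $0$ for a free column;
\item $\tau+O(\tau^2)$ for an ordinary column;
\item $\tau^2(a-a_f)x_{j_a}$ for a candidate $j_a$;
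\item $-\tau^{3/2}+O(\tau^2)$ for a column in $U$.
\end{itemize}

Start from the $0/1$ matrix of the assignment (1). For each $j\in\calI'\setminus\{o\}$, move the total surplus of the subtree rooted at $j$ from column $j$ to its parent, within the row that connects the two. The resulting matrix $Y$ is supported in $F$ and has the required row and column sums. Its entries from step (1) are $1-O(\tau)$.

The entry created for $j$ in step (4) is positive, because a column in $Z\cup U$ is a leaf with negative surplus. The entry created for $j$ in step (3) is the surplus of its subtree. If $j$ is ordinary, or has a child, this subtree contains an ordinary column; note that the children of a column in $T$ lie in $B\setminus\{o\}$. The surplus is then at least $\tau-O(\tau^{3/2})$. Otherwise $j$ is a childless candidate that comes after the free column, and its surplus is positive too. Thus $F$ is $b$-feasible.

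Finally, $F$ determines its free columns, hence $\ba$ and the column sums of $Y$. As $F$ is a forest, it determines $Y$. The entries close to $1$ give the assignment, and the remaining edges give the other choices.
\end{proof}

\subsection{Counting}

For $F\in\calF$ write $\tilde w(F):=\prod_{(l,i)\in F}\gamma_i\prod_{i\in\calI'}\gamma_i^{-1}$.

\begin{lemma}\label{lem:count}
One has
$$
\sum_{F\in\calF}\tilde w(F)\geq\tfrac12\,(n+1)!\;n^{n-1}e^{-(2L+1)r}\prod_{f=1}^r\Lambda_f.
$$
\end{lemma}

\begin{proof}
Fix $\ba$, and let $\Gamma_B,\Gamma$ be as in Lemma \ref{lem:trees}. By construction,
$$
\tilde w(F)=\prod_{j\in B\cup T}\gamma_j^{m_j-1}\;\prod_{f\text{ light}}\gamma_{i_f}\;\prod_{j\in(B\cup T)\setminus(Z\cup\{o\})}\gamma_{\pi(j)}\;\prod_{j\in Z}\gamma_j.
$$
Steps (1) and (3) can be performed in $(n+1)!/\prod_{j\in B\cup T}(m_j-1)!$ ways. Put $M:=n-2rd$. Since $|Z|\leq rk$ and $|B|-rk-u\geq M$, step (4) can be performed in at least $M^{u+|Z|}$ ways. Restoring the forgotten values of $\pi$ does not change $Z$, and summing over them multiplies the weight of the tree by $\Gamma_B^{|Z|}$. By Lemma \ref{lem:trees}, the patterns with the given $\ba$ therefore contribute at least
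\begin{equation}\label{eq:contribution}
(n+1)!\prod_{j\in B\cup T}\frac{\gamma_j^{m_j-1}}{(m_j-1)!}\prod_{f\text{ light}}\gamma_{i_f}\cdot M^u\,\gamma_o\Gamma_B^{rd-1}\Gamma^{|B|-1}\cdot\EE\prod_{j\in Z}\frac{M\gamma_j}{\Gamma_B},
\end{equation}
where the expectation is over the random tree of that lemma.

The choice of $U$ gives $\sum_{i\in U}\gamma_i\leq u$. Hence $M\leq\Gamma_B\leq n$ and $\gamma_o\geq\frac12$. Since $rd^2\leq n/100$,
$$
M^u\,\Gamma_B^{rd-1}(M/\Gamma_B)^{|Z|}\geq n^{u+rd-1}(1-2rd/n)^{2rd}\geq n^{u+rd-1}e^{-r}.
$$
Every free column has $\gamma_{i_f}<L$, so $\Gamma\geq n-u-Lr\geq n/2$ and
$$
\Gamma^{|B|-1}\geq n^{|B|-1}e^{-2u-2Lr}.
$$
The two exponents of $n$ add up to $n-1$.

Next, each $j\in P$ belongs to $Z$ with probability $(1-\gamma_j/\Gamma)^{|B|-1}\in[\eta,1]$. Jensen's inequality gives
$$
\EE\prod_{j\in Z}\gamma_j\geq\prod_{j\in P}\gamma_j^{\Pr(j\in Z)}\geq\prod_{j\in P}\psi(\gamma_j).
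$$
Insert these bounds into \eqref{eq:contribution} and sum over $\ba$. The sum factors over $f$, and together with $e^{-2u}=\prod_fe^{-2u_f}$ it yields $\prod_f\Lambda_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:false}]
We first compare $w$ with $\tilde w$. Write $(y)_j:=y(y-1)\cdots(y-j+1)$. If $s_f=|F_l\cap G_f|$, then
$$
\kappa(F_l)\prod_{i\in F_l}x_i\geq\kappa\prod_{i\in F_l}\frac{\gamma_i}n\;\prod_{f=0}^r\frac{(d_f)_{s_f}}{d_f^{s_f}}.
$$
In every row $s_0\leq3$. For $f\geq1$ we have $s_f\leq2$, with equality only in one of the at most $rk$ rows joined to $Z$ in step (4), and for one $f$ at most. So the last products, multiplied over all rows, give at least $(1-3/D)^{n+1}(1-1/d)^{rk}\geq e^{-7-r}$. Therefore
$$
w(F)\geq e^{-7-r}\kappa^{n+1}n^{-2n-1}D^{D+1}d^{rd}\,\tilde w(F).
$$
By Stirling's bounds,
$$
\kappa D^Dd^{rd}=n!\,\frac{D^D}{D!}\Big(\frac{d^d}{d!}\Big)^r\geq\frac{\sqrt{2\pi}}e\,n^n\big(e\sqrt d\big)^{-r}.
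$$
Combining this with Lemmas \ref{lem:disjoint}, \ref{lem:local}, \ref{lem:feasible}, and \ref{lem:count}, we obtain
$$
\rho(K-x)\geq e^{-9}\,n!\,\Big(\frac{k}{4e^{2L+5}\sqrt d}\Big)^r.
$$
As $k=\lfloor d^{2/3}\rfloor$, we can fix $d$ so large that the bracket is at least $e$. By Proposition \ref{pro:simplex},
\begin{equation}\label{eq:final}
\rho(K-x)\geq e^{r-9}\rho(S_n).
\end{equation}
This holds for all $x$ in the relative interior of $K$, and by continuity for all $x\in K$. It proves \eqref{eq:false} for $p=n$, with $c=1/(200d^2)$ and $n$ large.

For $p>n$, take $t_0=\dots=t_n=1$ and $t_{n+1}=\dots=t_p=t$, and divide the last $p-n$ blocks of coordinates by $t$. As $t\to\infty$, the join converges in the Hausdorff metric, uniformly in $x\in K$, to the join of $R_{n,(1,\dots,1),K-x}$ with $p-n$ copies of $K-x$ lying in complementary subspaces. If $L_1\subset\RR^{m_1}$ and $L_2\subset\RR^{m_2}$ contain the origin, their join in $\RR^{m_1+m_2}$ has volume $m_1!\,m_2!\,|L_1||L_2|/(m_1+m_2)!$. Hence $\rho_{\bt}(K-x)\to\rho(K-x)$ uniformly in $x$, and likewise $\rho_{\bt}(S_n)\to\rho(S_n)$. For large $t$, the claim follows from \eqref{eq:final}.
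\end{proof}

\section{The limit of large order}

In this section $n$ is fixed. We interpret \eqref{eq:integral} as an integrated maximal likelihood in a location model. Asymptotics of this kind are familiar from statistics \cite{Rissanen}, and our use of convexity follows Pollard \cite{Pollard}. The gauge is not smooth and we need uniformity in $K$, so we give the details.

Let $\mathcal C$ be the compact set of convex bodies with centroid at the origin that lie between the Euclidean balls of radii $1$ and $2n^2$ about the origin. If $K$ has its centroid at the origin, then $K\subset K-K\subset(n+1)K$. By John's theorem for $K-K$, a linear image of $K$ belongs to $\mathcal C$. For given weights, set
$$
\sigma:=\Big(\sum_lt_l^{-2}\Big)^{1/2}\qquad\text{and}\qquad a_l:=(\sigma t_l)^{-1},
$$
so that $\sum_la_l^2=1$.

\begin{prop}\label{pro:LAN}
Consider a sequence of bodies $K\in\mathcal C$ converging to $K_\infty$, and a sequence of orders and weights with $\max_la_l\to0$. Then
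$$
\sigma^{-n}\rho_{\bt}(K)\longrightarrow(2\pi)^{-n/2}\,n!|K_\infty|\sqrt{\det I_{K_\infty}}.
$$
\end{prop}

\begin{proof}
Write $\phi=\|\cdot\|_K$, and let $X_0,\dots,X_p$ be independent with density $e^{-\phi}/(n!|K|)$. Put
$$
\Psi(w):=\sum_l\phi(X_l+a_lw),\qquad g:=\frac{e^{-\Psi}}{\int e^{-\Psi}},\qquad \xi:=\sum_la_l\nabla\phi(X_l).
$$
Split the sample space into the orbits of the translations $X_l\mapsto X_l+a_lw$. Conditionally on the orbit, the position of the sample along it has density $g$. Substituting $z_l=t_lX_l$ and $w=\sigma v$ in \eqref{eq:integral}, we therefore get
\begin{equation}\label{eq:posterior}
\sigma^{-n}\rho_{\bt}(K)=n!|K|\;\EE\max g.
\end{equation}
For the same reason,
\begin{equation}\label{eq:moment}
\EE\int|\nabla\Psi|^{2n}g=\EE|\xi|^{2n}.
\end{equation}
Since $|\nabla\phi|\leq1$ and $\EE\nabla\phi(X_l)=0$, Hoeffding's inequality bounds the right-hand side of \eqref{eq:moment} in terms of $n$ alone.

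First, we find the limit of $\max g$ in probability. Let
$$
\beta(z,y):=\phi(z+y)-\phi(z)-\langle\nabla\phi(z),y\rangle.
$$
If $z$ is a point of differentiability of the limit gauge, then subgradients of $\phi$ at points tending to $z$ converge to its gradient there. Also $e^{-\phi(z)}\leq e^{-|z|/(2n^2)}$. By dominated convergence, as $K\to K_\infty$ and $y\to0$ we have $\EE\beta(X_0,y)^2=o(|y|^2)$ and
\begin{align*}
\EE\beta(X_0,y)&=\frac1{n!|K|}\int_0^1\!\!\int\langle\nabla\phi(z),y\rangle\big(e^{-\phi(z-sy)}-e^{-\phi(z)}\big)\d z\d s\\
&=\tfrac12\langle I_{K_\infty}y,y\rangle+o(|y|^2).
\end{align*}
Thus, for each $w$,
$$
\Psi(w)-\Psi(0)-\langle\xi,w\rangle=\sum_l\beta(X_l,a_lw)\longrightarrow\tfrac12\langle I_{K_\infty}w,w\rangle\quad\text{in probability}.
$$
The vectors $\xi$ are tight. After passing to a subsequence and applying Skorokhod's theorem, we may assume that, almost surely, $\xi$ converges and the last display holds for all rational $w$. The convex functions $\Psi-\Psi(0)$ then converge locally uniformly to a positive definite quadratic polynomial. By convexity they eventually share a minorant of the form $c'|w|-C'$ with $c'>0$, so their minima and the integrals of their negative exponentials converge. Hence $\max g\to(2\pi)^{-n/2}\sqrt{\det I_{K_\infty}}$ in probability.

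Second, we check uniform integrability. Let $m:=\max g$ and $A:=\{g\geq m/e\}$. By log-concavity, $\{g\geq me^{-y}\}$ lies in a translate of $yA$ for $y\geq1$. Integrating over $y$ gives $1\leq C_nm|A|$. By the coarea formula and the isoperimetric inequality,
$$
\int|\nabla\Psi|\,g=\int|\nabla g|\geq c_n\,m\,|A|^{1-1/n}\geq c_n'\,m^{1/n}.
$$
Jensen's inequality and \eqref{eq:moment} now show that $\EE m^2$ is bounded. The claim follows from \eqref{eq:posterior}.
\end{proof}

\begin{prop}[cf.\ \cite{LYZ,SW}]\label{pro:BL}
If $K$ has its centroid at the origin, then $\lambda(K)\leq1$, with equality if and only if $K$ is a simplex.
\end{prop}

\begin{proof}
Put $N:=n+1$. Let $Z=(s,z)$ have density $e^{-s}/(n!|K|)$ on the cone $\{\|z\|_K\leq s\}\subset\RR^N$. Then $\EE Z=(N,0)$ and $h(Z)=N+\log(n!|K|)$. The law $\mu$ of $\nu=\nabla\|z\|_K$ has mean zero and covariance $I_K$.

For $y_\nu:=(1,-\nu)/N$, the variable $\langle y_\nu,Z\rangle$ is non-negative with mean one. Set
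$$
J:=N\int y_\nu\otimes y_\nu\d\mu=\frac1N\begin{pmatrix}1&0\\0&I_K\end{pmatrix},\qquad \theta_\nu:=|J^{-1/2}y_\nu|.
$$
The unit vectors $J^{-1/2}y_\nu/\theta_\nu$, with the measure $N\theta_\nu^2\d\mu$, decompose the identity. In particular $\int\theta_\nu^2\d\mu=1$, and Jensen's inequality gives $\int\theta_\nu^2\log\theta_\nu\d\mu\geq0$. Applying \eqref{eq:BL} to $J^{1/2}Z$, we get
$$
N+\log\lambda(K)=h(Z)+\tfrac12\log\det J\leq N\int\theta_\nu^2\big(h(\langle y_\nu,Z\rangle)-\log\theta_\nu\big)\d\mu\leq N.
$$

For a simplex, the $N$ variables $\langle y_\nu,Z\rangle$ are independent and exponential and $\theta_\nu=1$, so equality holds. Conversely, equality forces $\langle y_\nu,Z\rangle$ to be exponential for $\mu$-almost every $\nu$. The variable $s-\|z\|_K$ is exponential and independent of $z$. Consequently, the density of $\langle y_\nu,Z\rangle$ at $0^+$ equals $N\mu(\{\nu\})$. So $\mu$ consists of $N$ atoms of mass $1/N$. Then $K$ has exactly $n+1$ facets, and it is a simplex.
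\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
The second assertion is Proposition \ref{pro:BL}. For the first, we may assume $K\in\mathcal C$ by linear invariance. The function $\lambda$ is continuous on $\mathcal C$ by dominated convergence. Since $\mathcal C$ is compact, Proposition \ref{pro:LAN} shows that
$$
\sigma^{-n}\rho_{\bt}(K)\longrightarrow(2\pi)^{-n/2}(n+1)^{(n+1)/2}\lambda(K)
$$
uniformly on $\mathcal C$ as $\max_la_l\to0$. Dividing by the same relation for $S_n$, where $\lambda(S_n)=1$, completes the proof.
\end{proof}

\end{document}
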